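\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathfrak H}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Brownian Castle from countably many paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brownian Castle is the scale-invariant interface which Cannizzaro and Hairer identified
as the scaling limit of ballistic deposition at infinite temperature. We give a short and
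self-contained proof of their main theorem, which describes its path regularity, its Markov
and Feller properties, its scale invariance and its long-time behaviour. We work only with
coalescing Brownian motions started from rational points, and our estimates on coalescence all
come from the probability that two Brownian motions have not yet met. Neither $\R$-trees, nor
the duality of the Brownian Web, nor the classification of its special points is needed.
The same method proves their convergence theorem for the discrete model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In ballistic deposition, the height of an interface above $x\in\Z$ is replaced at rate one by
the largest of $h(x-1)$, $h(x)+1$ and $h(x+1)$. This model is expected to lie in the
Kardar--Parisi--Zhang universality class. Cannizzaro and Hairer \cite{CH} discovered that if one
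of the three candidates is instead picked at random, regardless of its value, the interface
belongs neither to that class nor to the Edwards--Wilkinson one. Its scaling limit is a
discontinuous field, which they named the Brownian Castle. Their analysis rests on a theory of
random spatial $\R$-trees, developed in \cite{CH} and in the companion paper \cite{CHweb}.
The purpose of this article is to obtain their two principal theorems by elementary means.

\subsection{The discrete model and its limit}

In the \emph{$0$-Ballistic Deposition} model ($0$-BD), each site of $\Z$ carries three
independent Poisson clocks. Two have rate $1/2$ and make the site copy the height of its left,
respectively right, neighbour; we draw their rings as \emph{arrows}. The third has rate $1$ and
raises the height by one; we draw its rings as \emph{dots}. To find the height at $(t,x)$, follow
the arrows back to time $0$, read the initial condition there, and add the number of dots passed.
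Rescaling time by $\delta^2$, and space and centred height by $\delta$, gives a field $h^\delta$
(see \eqref{e:hdelta}) and suggests the following limit. Throughout, $D$ is the space of
c\`adl\`ag functions $\R\to\R$ with the Skorokhod topology.

\begin{definition}[{\cite[Def.~1.1]{CH}}]\label{d:BC}
A random field $h$ on $\R_+\times\R$ is a version of the \emph{Brownian Castle} started from
$f\in D$ if $h(0,\cdot)=f$ and its law at finitely many points $(t_i,x_i)$, $t_i>0$, is the
following. Run coalescing Brownian motions $B_i$ backwards from these points to time $0$. Give the
edges of the resulting forest independent centred Gaussian weights, the variance of a weight being
the duration of its edge. Then $h(t_i,x_i)$ is $f(B_i(0))$ plus the total weight along $B_i$.
\end{definition}

\subsection{Main results}

The first statement is \cite[Thm~1.2]{CH}, with its clauses made precise.

\begin{theorem}\label{t:main}
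There is a standard probability space carrying a version $h^f$ of the Brownian Castle for every
$f\in D$, and a random countable set $\cE\subset(0,\infty)$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Almost surely, for all $f$, the map $t\mapsto h^f(t,\cdot)$ takes values in $D$, is
right-continuous on $\R_+$, and is continuous at every $t\notin\cE$.
\item Whatever $f\in D$ and $T>0$, no version is c\`adl\`ag as a map $[0,T]\to D$.
\item The process $t\mapsto h^f(t,\cdot)$ is time-homogeneous and strong Markov. It is Feller:
its semigroup $P_t$ preserves $C_b(D)$, and $P_tF\to F$ pointwise as $t\downarrow0$ for
$F\in C_b(D)$.
\item For $\lambda>0$, the field $\lambda^{-1}h^f(\lambda^2t,\lambda x)$ has the law of the Castle
started from $\lambda^{-1}f(\lambda\,\cdot)$. The same holds if $f$ is random and independent of
the noise.
\item Modulo additive constants, $h^f(t,\cdot)$ converges in law as $t\to\infty$ to a process
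$\sH$ which does not depend on $f$, and whose law is invariant under the dynamics and under spatial
shifts. The increment $\sH(x)-\sH(y)$ is Cauchy with scale
$|x-y|$.\footnote{The arXiv version of \cite{CH} gives the scale as $2|x-y|$. With standard
Brownian motions in Definition~\ref{d:BC} we find $|x-y|$. The constant does not appear in
\cite[Thm~1.2]{CH}.} On $[0,1]$, the law of $\sH$ is singular with respect to that of the Cauchy
process of any scale.
\end{enumerate}
\end{theorem}

The second is \cite[Thm~1.4]{CH}. It is not used in the proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:conv}
Let $\delta_n\to0$ and $f_n\to f$ in $D$. The rescaled $0$-BD fields $h^{\delta_n}$ started from
$f_n$ can be coupled with $h^f$ so that, almost surely, $h^{\delta_n}(T,\cdot)\to h^f(T,\cdot)$ in
$D$ for every $T\in\R_+$ outside the countable set $\cE\cup\{0\}$.
\end{theorem}

\subsection{The method and its relation to earlier work}

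Given $q<t$, sort the points at time $t$ according to the position of their backward path at time
$q$. This cuts the line into a locally finite family of intervals, which we call \emph{cells}.
The height is almost constant on each cell when $q$ is close to $t$, the endpoints of the cells move
continuously, and no cell is reduced to a point. These three facts are what convergence in $D$
requires, and each can be read off the paths with rational starting points.

Building a coalescing system one path at a time goes back to Arratia \cite{Arr} and underlies the
Brownian Web \cite{TW,FINR}. It was used to attach marks to the paths in \cite{FINRb}. Our counting
bound is a form of the classical density formula \cite[Prop.~2.7]{SSS}, and our three-path identity
is the simplest of the Pfaffian formulas for non-collision, see \cite{DO,Sn}. The endpoints of the
cells are the dual paths of \cite{TW}, although we never need their law. Lemma~\ref{l:pinch} is a
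form of the known fact that paths do not enter wedges of the dual web \cite{SS}. Excluding
spurious discrete paths by a first moment is in the spirit of \cite{NRS}.

Several ideas come from \cite{CH}: chaining over the coalescing paths, approximating the height by
step functions, merging shocks as the obstruction in (b), and the couplings behind the Feller
property and the long-time limit. There they are carried out on the Brownian Web tree, using its
dual, the classification of special points, and the continuous dependence on a tree of the law of a
process indexed by it. Our contribution is to dispense with all of these inputs. The proof of
singularity is also different. A second moment and the Borel--Cantelli lemma replace the recursion
for multipoint distributions and the decoupling of scales in \cite{CH}. We do not address the further
results of that paper, such as those on the periodic Castle or on convergence of the trees themselves.

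\subsection{Outline of the paper}

Section~\ref{s:paths} contains the estimates on coalescing paths. Section~\ref{s:BC} constructs the
Castle and proves Theorem~\ref{t:main}, and Section~\ref{s:conv} proves Theorem~\ref{t:conv}.
Only textbook results are used without proof.

\subsection*{Notations}

We write $z=(t_z,x_z)$ for points of $\R^2$ and $I_m=(-m,m)$. The symbol $\lesssim$ hides a
universal constant. The space $D$ is Polish and its Borel $\sigma$-algebra is generated by the
evaluations. One has $f_n\to f$ in $D$ if and only if there are increasing homeomorphisms
$\lambda_n$ of $\R$ with $\lambda_n\to\mathrm{id}$ and $f_n\circ\lambda_n\to f$ locally uniformly.
In that case $f_n(x_n)\to f(x)$ whenever $x_n\to x$ and $f$ is continuous at $x$; see
\cite[Ch.~3]{EK}. For $x_1<x_2<x_3$ we set
\[
\Delta(g;x_1,x_2,x_3)=|g(x_2)-g(x_1)|\wedge|g(x_3)-g(x_2)| .
\]

\section{Coalescing paths and their cells}\label{s:paths}

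\subsection{Marked paths}

Enumerate a countable set $S\subset\R^2$. For each $z\in S$ take an independent planar Brownian
motion running backwards from the value $(x_z,0)$ at time $t_z$. Define
$Z_z=(X_z,Y_z)\colon(-\infty,t_z]\to\R^2$ inductively: it follows its own Brownian motion until its
first coordinate meets that of a path earlier in the enumeration, and from then on it copies the
increments of that path. We call $X_z$ the position and $Y_z$ the mark. Each $Z_z$ is a planar
Brownian motion, and the family has the following properties.
\begin{itemize}
\item[(C)] If $X_z(s)=X_w(s)$, then $Z_z-Z_w$ is constant on $(-\infty,s]$. In particular, positions
never cross.
\item[(M)] By the strong Markov property, the paths of a finite subfamily move independently except
for the rule (C). Their joint law thus depends only on their starting points, and is Markov. That is,
given the portions above time $s$, the continuation with marks reset to $0$ is the family started from
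the points $(s,X_z(s))$ and from the starting points below $s$.
\item[(G)] Given all the positions, the increments of the marks along the edges of the forest formed
by finitely many paths are independent centred Gaussians, with the durations as variances. Indeed,
positions and marks are built from different coordinates of the driving motions.
\end{itemize}
Unless stated otherwise, $S=\Q^2$. We write $S_t=\{z\in S:t_z>t\}$.

Almost surely, for each integer $R\ge1$ there are two \emph{barriers}: paths started at time $R$ which
stay to the left, respectively right, of $[-R,R]$ during the time interval $[-R,R]$. This is because
the path from $(R,\pm m)$ does so with probability tending to $1$ as $m\to\infty$. By (C),
\begin{equation}\label{e:barrier}
\text{paths visiting $[-R,R]^2$ stay between the two barriers at all times in $[-R,R]$.}
\end{equation}

\subsection{Three estimates}

By the reflection principle, two paths started at the same time a distance $r$ apart have not met
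after a time $u$ with probability $p_u(r)=\P(|\mathcal N(0,2u)|<r)$. Using $1-y\le e^{-y}\le1$ in the
Gaussian density,
\begin{equation}\label{e:p}
\frac r{\sqrt{\pi u}}-\frac{r^3}{u^{3/2}}\le p_u(r)\le\frac r{\sqrt{\pi u}} .
\end{equation}
For $q<t$ and a bounded open interval $I$, let
\[
\xi(q,t,I)=\{X_z(q): z\in S,\ t_z\ge t,\ X_z(t)\in I\},\qquad N(q,t,I)=\#\xi(q,t,I).
\]

\begin{lemma}\label{l:count}
\begin{enumerate}[label=(\roman*)]
\item For any countable $S$ one has $\E N(q,t,I)\le1+|I|/\sqrt{\pi(t-q)}$. Equality holds if $S=\Q^2$
and $t\in\Q$.
\item Three paths started at the same time from an interval of length $r$ are all distinct after a time
$u$ with probability at most $r^3u^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a finite subfamily and condition on its positions at time $t$. If those in $I$ are
$y_1<\dots<y_k$ with $k\ge1$, then $N-1$ is the number of neighbouring pairs which have not met by time
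$q$. Its mean is $\sum_ip_{t-q}(y_{i+1}-y_i)$. By \eqref{e:p} this is at most $|I|/\sqrt{\pi(t-q)}$,
and it tends to that value along finer and finer rational grids in $I$. Conclude by monotone
convergence.

(ii) Number the paths from left to right, and let $\chi_{ij}$ indicate that paths $i$ and $j$ have not
met. By (C), $\chi_{12}\chi_{23}=\chi_{12}+\chi_{23}-\chi_{13}$. If the initial gaps are $r_1$ and $r_2$,
the probability is therefore $p_u(r_1)+p_u(r_2)-p_u(r_1+r_2)$, and the linear terms in \eqref{e:p}
cancel.
\end{proof}

The second estimate controls all positions and marks at once. Let
\[
\omega_R(\eps)=\sup\bigl\{|Z_z(t)-Z_z(s)|: z\in S,\ t-\eps\le s\le t\le t_z,\
(t,X_z(t))\in[-R,R]^2\bigr\}.
\]

\begin{lemma}\label{l:mod}
Almost surely, for every $R$, $\omega_R(\eps)=O(\eps^{2/5})$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $M_j$ be the largest oscillation of $Z_z$ on $[t-3\cdot2^{-j},t-2^{-j}]$, over all
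$t\in2^{-j}\Z\cap I_j$ and all $z$ with $t_z\ge t$ and $X_z(t)\in I_j$. For each $t$, by (C), only one
path through each point of $\xi(t-2^{-j},t,I_j)$ matters. By (M), each of these continues as a Brownian
motion. Bounding the maximum by a sum and using Lemma~\ref{l:count}(i),
\begin{equation}\label{e:moment}
\E M_j^{20}\lesssim j2^j\cdot j2^{j/2}\cdot2^{-10j}=j^2\,2^{-17j/2}.
\end{equation}
Hence $\sum_j(2^{2j/5}M_j)^{20}$ has finite mean, and $M_j=O(2^{-2j/5})$ almost surely.

Now let $t\le t_z$ and $(t,X_z(t))\in[-R,R]^2$. Put $t_j=2^{-j}\lfloor2^jt\rfloor$ and
$u_j=t_j-2^{-j}$. By \eqref{e:barrier}, $(t_j,X_z(t_j))\in I_j^2$ for all $j\ge m_0$, where $m_0$ depends
only on $R$ and the barriers. Since $[u_{j-1},u_j]\subset[t_j-3\cdot2^{-j},t_j-2^{-j}]$, the oscillation
of $Z_z$ on $[u_{j-1},u_j]$ is at most $M_j$. These intervals, for $j\ge m$, cover $[t-2^{-m},t)$. Thus
\begin{equation}\label{e:chain}
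\omega_R(2^{-m})\le\sum_{j\ge m}M_j\qquad(m\ge m_0),
\end{equation}
and the claim follows.
\end{proof}

The third estimate says that no path is ever isolated from its neighbours.

\begin{lemma}\label{l:pinch}
Almost surely, for all real $q<t$ and all $z\in S_t$, there is $w\in S_t$ with $X_w(t)\ne X_z(t)$ and
$X_w(q)=X_z(q)$.
\end{lemma}

\begin{proof}
Fix $z\in S$ and rationals $q_1<q_2<t_z$. By (C) and countability it suffices to treat $q=q_1$ and all
$t\in[q_2,t_z)$. Let $r_j=2^{-3j/8}$. For $s\in2^{-j}\Z\cap[q_2,t_z]$, choose rationals $x^\pm$, as
measurable functions of $X_z(s)$, with $r_j\le\pm(x^\pm-X_z(s))\le2r_j$. Call the paths from $(s,x^\pm)$
the companions of $z$ at time $s$.

By (M) and Lemma~\ref{l:count}(ii), the probability that neither companion has met $X_z$ by time $q_1$ is
at most $(4r_j)^3(q_2-q_1)^{-3/2}$. There are $O(2^j)$ values of $s$, and
$\sum_j2^jr_j^3=\sum_j2^{-j/8}<\infty$. By Borel--Cantelli, for all large $j$ and every such $s$, some
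companion has met $X_z$ by time $q_1$.

Given $t$, take $j$ large and such an $s$ in $(t,t+2^{-j}]$. Both companions belong to $S_t$. Between
times $s$ and $t$, the three paths move by $O(2^{-2j/5})=o(r_j)$ by Lemma~\ref{l:mod}. So neither
companion has met $X_z$ at time $t$.
\end{proof}

\subsection{Cells}

We discard a null set so that the barriers exist, Lemmas~\ref{l:mod} and~\ref{l:pinch} hold, any two
paths eventually meet, and $N(q,t,I_m)<\infty$ for all rational $q<t$ and all integers $m$. The rest of
this section is deterministic. For real $q\le t$ and $a\in\R$, define
\[
A_q(t)=\{X_z(q):z\in S_t\},\qquad b_{q,a}(t)=\inf\{X_z(t):z\in S_t,\ X_z(q)\ge a\}.
\]
The set $A_q(t)$ shrinks as $t$ grows, and $b_{q,a}(t)$ is nondecreasing in $a$.

\begin{lemma}\label{l:cells}
Let $q\le t$ and $a<a'$.
\begin{enumerate}[label=(\roman*)]
\item The set $A_t(t)$ is dense. If $q<t$, then $A_q(t)$ is locally finite and unbounded in both
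directions.
\item The number $b_{q,a}(t)$ is finite and tends to $\pm\infty$ with $a$, and $b_{q,a}(q)=a$.
For $t_z\ge t$,
\[
X_z(t)<b_{q,a}(t)\ \Longrightarrow\ X_z(q)<a,\qquad
X_z(t)>b_{q,a}(t)\ \Longrightarrow\ X_z(q)\ge a .
\]
\item The function $b_{q,a}$ is continuous on $[q,\infty)$.
\item If $q<t$ and $[a,a')$ meets $A_q(t)$, then $b_{q,a}(t)<b_{q,a'}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $z\in S_t$ tends to $(t,x)$, then $X_z(t)\to x$ by Lemma~\ref{l:mod}. This gives density. For
$q<t$, choose rationals $q<q'<t'<t$. By \eqref{e:barrier}, the paths of $S_t$ with $|X_z(q)|\le R$ all lie
in some $I_m$ at time $t'$. They have at most $N(q',t',I_m)$ positions at time $q'$, hence also at time
$q$. The barriers show that $A_q(t)$ is unbounded.

(ii) Finiteness follows from the barriers, and the remaining claims from density and the fact that paths
do not cross. For instance, if $X_z(t)<b_{q,a}(t)$, some $w\in S_t$ has $X_z(t)<X_w(t)<b_{q,a}(t)$, so
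that $X_z(q)\le X_w(q)<a$.

(iii) Choose $z,w\in S_t$ with $X_z(t)<b_{q,a}(t)<X_w(t)$, as close together as we like. By (ii),
$X_z(q)<a\le X_w(q)$. By (ii) again, $X_z(s)\le b_{q,a}(s)\le X_w(s)$ for all $s\ge q$ near $t$.

(iv) By Lemma~\ref{l:pinch}, two paths of $S_t$ with different positions at time $t$ are in $[a,a')$ at
time $q$. By (ii), both of these positions lie in $[b_{q,a}(t),b_{q,a'}(t)]$.
\end{proof}

For $q<t$, the \emph{cells} are the intervals $[b_{q,a}(t),b_{q,a'}(t))$, where $a<a'$ are consecutive
points of $A_q(t)$. They form a locally finite partition of $\R$, and a path which is in the interior of
this cell at time $t$ is at $a$ at time $q$.

Let $\cE$ be the set of $t>0$ such that $A_q(t)\ne\bigcap_{q<s<t}A_q(s)$ for some rational $q<t$. It is
countable, since each of the countably many points $X_z(q)$ leaves $A_q(\cdot)$ at most once. By local
finiteness, if $t>0$, $t\notin\cE$, $q<t$ is rational and $K$ is compact, then
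\begin{equation}\label{e:stable}
A_q(s)\cap K=A_q(t)\cap K\qquad\text{for all $s<t$ close enough to $t$.}
\end{equation}

\section{The Brownian Castle}\label{s:BC}

With $o=(0,0)$ and $f\in D$, define two heights along each path:
\begin{align*}
H^f_z(s)&=f(X_z(0))+Y_z(0)-Y_z(s), &&0\le s\le t_z,\\
H^\st_z(s)&=\lim_{u\to-\infty}\bigl(Y_z(u)-Y_o(u)\bigr)-Y_z(s), &&s\le t_z.
\end{align*}
The limit exists because $X_z$ and $X_o$ meet. Write $H$ for either of these. Then $H_z+Y_z$ is constant
in time and, by (C), $H_z(s)$ depends on $z$ only through $X_z(s)$. We define $h=h^f$ or $h=h^\st$ on
$\R_+\times\R$ by
\begin{equation}\label{e:h}
h(t,x)=\lim H_z(t)\qquad\text{as $X_z(t)\downarrow x$, with $z\in S_t$ and $X_z(t)>x$.}
\end{equation}

\subsection{Pathwise properties}

\begin{proposition}\label{p:def}
The limit \eqref{e:h} exists everywhere, $h(t,\cdot)\in D$ for all $t$, and $h^f(0,\cdot)=f$. If $S$ is
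enlarged by finitely many deterministic points $w\in\R_+\times\R$, with \eqref{e:h} still taken over
rational $z$, then almost surely
\begin{equation}\label{e:point}
h(w)=H_w(t_w).
\end{equation}
Consequently $h^f$ is a version of the Brownian Castle.
\end{proposition}

\begin{proof}
For $h^f$ at time $0$ everything is clear, since $H^f_z(0)=f(X_z(0))$. Otherwise $H$ is defined at times
$q<t$ close to $t$. If $t\vee|X_z(t)|\le R$, then
\begin{equation}\label{e:drop}
|H_z(t)-H_z(q)|\le\omega_R(t-q),
\end{equation}
and $H_z(q)$ is the same for all paths passing through the interior of a given cell. Every $x$ has an
interval $(x,x+\eta)$ inside a cell, so letting $q\uparrow t$ shows that the limit exists. It also shows
that $h(t,\cdot)$ is a locally uniform limit of c\`adl\`ag step functions, hence belongs to $D$.

By (M), enlarging $S$ does not change the law of the rational paths. Let $w=(t,x)$ and let $q<t$ be
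rational. The count $N(q,t,(x-\eta,x+\eta))$ is at least $1$, and by Lemma~\ref{l:count}(i) its mean tends
to $1$ as $\eta\downarrow0$. So it equals $1$ for small $\eta$, almost surely. All paths near $x$ at time
$t$ have then met $X_w$ by time $q$, whence $|h(w)-H_w(q)|\le\omega_R(t-q)$ for large $R$. Letting
$q\uparrow t$ gives \eqref{e:point}. Thus $h^f(w)=f(X_w(0))+Y_w(0)$, and (G) yields
Definition~\ref{d:BC}.
\end{proof}

We need two simple facts about the topology of $D$.

\begin{lemma}\label{l:Sk}
Let $g_n,g\in D$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that for all $\eps>0$ and all large $R$ there are numbers $v_i$, points $b_0<\dots<b_k$
with $b_0<-R$ and $b_k>R$, and sequences $b^n_i\to b_i$, such that
\[
|g-v_i|\le\eps\ \text{ on }[b_i,b_{i+1})\cap I_R,\qquad
|g_n-v_i|\le\eps\ \text{ on }[b^n_i,b^n_{i+1})\cap I_R
\]
for all $i<k$ and all large $n$. Then $g_n\to g$.
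\item If $g_n\to g$, and $x^1_n<x^2_n<x^3_n$ have a common limit $b$, then
$\Delta(g_n;x^1_n,x^2_n,x^3_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda_n$ send $b_i$ to $b^n_i$, be linear in between, and have slope $1$ outside $[b_0,b_k]$.
Then $\lambda_n\to\mathrm{id}$ uniformly, and $|g_n\circ\lambda_n-g|\le2\eps$ on $I_{R-1}$ for large $n$.
Now diagonalise.

(ii) After a change of variables by $\lambda_n$ we may replace $g_n$ by $g$. The middle point and one of
the other two lie both in $(-\infty,b)$ or both in $[b,\infty)$, and $g$ is c\`adl\`ag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
By Lemma~\ref{l:cells}(ii) and \eqref{e:drop}, the following holds for $0\le q\le s\le R$. If
$|H_z(q)-v|\le\eps$ for all $z\in S_s$ with $X_z(q)\in[a,a')$, then
\begin{equation}\label{e:key}
|h(s,\cdot)-v|\le\eps+\omega_R(s-q)\qquad\text{on }[b_{q,a}(s),b_{q,a'}(s))\cap I_R .
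\end{equation}
Let $s_n\to t$, where either $s_n>t$ for all $n$ or $t\notin\cE$. Fix $\eps>0$ and $R>t$.

If $t>0$, take a rational $q\in(0,t)$ with $\omega_R(2(t-q))\le\eps$. Take consecutive points
$a_0<\dots<a_k$ of $A_q(t)$ whose cells cover $[-R-1,R+1]$, and let $v_i$ be the height at time $q$ of the
paths through $a_i$. For large $n$ we have $A_q(s_n)\cap[a_0,a_k]\subset A_q(t)$. This is trivial if
$s_n\ge t$, and follows from \eqref{e:stable} otherwise. So \eqref{e:key} applies to $[a_i,a_{i+1})$ and
$v_i$, both at $s=t$ and at $s=s_n$.

If $t=0$, take $q=0$ and points $a_0<\dots<a_k$, with $a_0<-R$ and $a_k>R$, such that $f$ is within $\eps$
of $v_i=f(a_i)$ on $[a_i,a_{i+1})$. Again \eqref{e:key} applies.

In both cases, Lemma~\ref{l:cells} shows that the points $b_i=b_{q,a_i}(t)$ are distinct and that
$b_{q,a_i}(s_n)\to b_i$. Lemma~\ref{l:Sk}(i) gives $h^f(s_n,\cdot)\to h^f(t,\cdot)$. Neither $\cE$ nor the
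discarded null set depends on $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
We follow a cell until it disappears. Since $A_0(0)$ is dense and $A_0(T)$ is locally finite, there is
$a\in A_0(0)\setminus A_0(T)$. Let $t=\sup\{t_z:X_z(0)=a\}\in(0,T]$. Then $a\in A_0(s)$ for $0<s<t$, while
$a\notin A_0(t)$. Choose $a'>a$ such that $[a,a')$ misses $A_0(t)$, so that
$b_{0,a}(t)=b_{0,a'}(t)=:b$. By Lemma~\ref{l:cells}(iii) and (iv), there are rationals $s_n\uparrow t$,
with $t/2\le s_n<t$, and rationals
\[
x^1_n<b_{0,a}(s_n)<x^2_n<b_{0,a'}(s_n)<x^3_n
\]
which all tend to $b$. Using fixed enumerations, we make all these choices measurable functions of the
positions alone.

At time $0$, the paths from the three points $(s_n,x^i_n)$ are in $(-\infty,a)$, $[a,a')$ and
$[a',\infty)$ respectively, so they have not met. By \eqref{e:point} and (G), given the positions, the
three heights $h^f(s_n,x^i_n)$ are independent Gaussians of variance $s_n\ge t/2$. Hence
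$\Delta_n=\Delta(h^f(s_n,\cdot);x^1_n,x^2_n,x^3_n)$ is less than $\eps$ with conditional probability at
most $2\eps/\sqrt t$. By Fatou's lemma, $\limsup_n\Delta_n>0$ almost surely.

The following event therefore has probability one: there are $\eps,R>0$ such that
$\Delta(h(s,\cdot);x_1,x_2,x_3)>\eps$ for rationals $s\in(0,T)$ and $x_1<x_2<x_3$ in $I_R$ with
$x_3-x_1$ arbitrarily small. This event involves only the values at rational points, so it has probability
one for every version. On it, pass to a subsequence along which $s$ is monotone and the $x_i$ converge. If
the version were c\`adl\`ag, $h(s,\cdot)$ would converge in $D$, contradicting Lemma~\ref{l:Sk}(ii).
\end{proof}

\subsection{The Markov and Feller properties}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Let $h$ be $h^f$ or $h^\st$. Fix $s\ge0$, finitely many points $z_i$ with times greater than $s$, and
finitely many points $w_j$ with times in $[0,s]$. By \eqref{e:point},
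$h(z_i)=H_{z_i}(s)+Y_{z_i}(s)$. Condition on the values $Z_{z_i}(s)$, and write $y_i=X_{z_i}(s)$. By (M)
and \eqref{e:point}, the vector $(H_{z_i}(s),h(w_j))_{i,j}$ then has the law of
$(h(s,y_i),h(w_j))_{i,j}$. Therefore
\[
\bigl(h(z_i),\,h(w_j)\bigr)_{i,j}\overset{\mathrm{law}}{=}
\bigl(h(s,X'_i)+Y'_i,\,h(w_j)\bigr)_{i,j},
\]
where $(X'_i,Y'_i)_i$ is a copy of $(Z_{z_i}(s))_i$ independent of $h$. For fixed $g\in D$, the vector
$(g(X'_i)+Y'_i)_i$ has the law of $(h^g(z_i-(s,0)))_i$. By a monotone class argument, given the past up
to time $s$, the field $h(s+\cdot,\cdot)$ is thus a Castle started from $h(s,\cdot)$. This is the
time-homogeneous Markov property, with $P_tF(g)=\E F(h^g(t,\cdot))$.

Let $f_n\to f$ in $D$ and $t>0$. Take $q=0$. On the cell belonging to $a\in A_0(t)$, the difference
$h^{f_n}(t,\cdot)-h^f(t,\cdot)$ equals $f_n(a)-f(a)$. Each $X_z(0)$ with $z\in S_0$ has a density, so
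almost surely all these $a$ are continuity points of $f$. The difference then tends to $0$ locally
uniformly. Hence $P_t$ preserves $C_b(D)$, and $P_tF\to F$ by (a).

Finally, the Markov property holds at the upper dyadic approximations of a finite stopping time, since
these take countably many values. It passes to the limit because the paths are right-continuous and
$P_tF$ is continuous for $F\in C_b(D)$.
\end{proof}

\subsection{Distributional properties}

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
By Brownian scaling of positions and marks, the two fields have the same finite-dimensional
distributions. By (a), they are determined by their values at rational points, so their laws agree. For
random $f$, condition on $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(e)]
Let $\sH=h^\st(0,\cdot)$. By \eqref{e:point},
\begin{equation}\label{e:incr}
h^\st(z)-h^\st(w)=\lim_{u\to-\infty}\bigl(Y_z(u)-Y_w(u)\bigr).
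\end{equation}
Modulo constants, the law of $h^\st(t,\cdot)$ is therefore independent of $t$ and invariant under spatial
shifts. Since $h^\st$ is a Castle started from $\sH$ by the proof of (c), this law is invariant for the
dynamics.

The difference $H^f_z-H^\st_z$ is constant in time and depends only on $X_z(0)$. So
$h^f(t,\cdot)-h^\st(t,\cdot)$ is constant on $I_R$ when $N(0,t,I_R)=1$. By Lemma~\ref{l:count}(i), this
has probability at least $1-2R/\sqrt{\pi t}$, which proves the convergence in law.

For $z=(0,x)$ and $w=(0,y)$, the process $Z_z-Z_w$ is a planar Brownian motion run at speed $2$, started
from $(x-y,0)$ and stopped on the vertical axis. By \eqref{e:incr}, $\sH(x)-\sH(y)$ is the point at which
it hits that axis. This is Cauchy with scale $|x-y|$.

To prove singularity, set
\[
m_k(g)=2^k\Delta\bigl(g;\,2\cdot2^{-k},\,3\cdot2^{-k},\,4\cdot2^{-k}\bigr),\qquad k\ge2 .
\]
For a Cauchy process, the $m_k$ are independent, and each is the minimum of the absolute values of two
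independent Cauchy variables of a fixed scale. So $\P(m_k^2>k)\sim c/k$ with $c>0$, and almost surely
$m_k^2>k$ infinitely often.

For $\sH$, each $m_k$ has by scaling the law of $m=\Delta(\sH;2,3,4)$. Let $\tau$ be the time until two of
the paths from $(0,2)$, $(0,3)$, $(0,4)$ first meet. Given the positions, one of the two increments in $m$
is a centred Gaussian of variance $2\tau$. Lemma~\ref{l:count}(ii) gives $\P(\tau>u)\le8u^{-3/2}$, so
\[
\sum_k\P\bigl(m_k(\sH)^2>k\bigr)\le\E m^2\le2\,\E\tau<\infty .
\]
Thus almost surely $m_k(\sH)^2>k$ only finitely often, and the two laws are singular.
\end{proof}

\section{Convergence of the discrete model}\label{s:conv}

\subsection{The discrete paths}

Rescale the arrows and dots so that they live on $\R\times\delta\Z$, with all rates multiplied by
$\delta^{-2}$. Start at the site $\delta\lfloor x_z/\delta\rfloor$ at time $t_z$, and let $X^\delta_z(s)$
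be the site reached by following backwards the arrows with times in $(s,t_z]$. Let $Y^\delta_z(s)$ be
$\delta$ times the number of dots passed, minus $(t_z-s)/\delta$. The rescaled $0$-BD field started from
$g\in D$ is
\begin{equation}\label{e:hdelta}
h^\delta(z)=g(X^\delta_z(0))+Y^\delta_z(0).
\end{equation}
The paths $Z^\delta_z=(X^\delta_z,Y^\delta_z)$ satisfy (C) and (M), with Brownian motions replaced by
these jump processes. We define $\xi^\delta$, $N^\delta$, $\omega^\delta_R$ and $H^\delta_z$ from the paths
with $z\in S$ by the same formulas as before. Every site is occupied at time $t$ by a path of $S_t$, and
\begin{equation}\label{e:site}
h^\delta(t,x)=H^\delta_z(t)\qquad\text{whenever $z\in S_t$ and $X^\delta_z(t)=\delta\lfloor x/\delta\rfloor$.}
\end{equation}
So it is enough to couple the paths with rational starting points. From now on $\delta=\delta_n$, and we
use $n$ as the superscript.

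\begin{proposition}\label{p:couple}
There is a coupling under which, almost surely:
\begin{enumerate}[label=(\roman*)]
\item $Z^n_z\to Z_z$ locally uniformly for every $z\in S$;
\item for all rational $q<t$ and integers $m\ge1$, $N^n(q,t,I_m)=N(q,t,I_m)$ for large $n$;
\item $\lim_{\eps\downarrow0}\limsup_n\omega^n_R(\eps)=0$ for every $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: paths.} The discrete family can be generated from independent paths by the inductive rule
of Section~\ref{s:paths}. By Donsker's theorem, these converge to independent planar Brownian motions.
Independent Brownian motions cross immediately after they first meet, and the walks cannot change order
without meeting. So the meeting times converge as well, and by induction along the enumeration
$(Z^n_z)_{z\in S}$ converges in law to $(Z_z)_{z\in S}$. This is the usual argument, see
\cite[Sec.~6.3]{SSS}. By Skorokhod's representation theorem we may assume (i).

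\emph{Step 2: counts.} Let $V$ be a simple random walk with jump rate $2$, started from $0$. By
reflection, paths from neighbouring sites have not met after a time $u$ with probability
$\P(V_{u/\delta^2}\in\{0,1\})$. By the local central limit theorem, this is $\lesssim\delta/\sqrt u$, and
it is asymptotic to $\delta/\sqrt{\pi u}$ as $\delta\to0$. Summing over neighbouring pairs and using the
equality in Lemma~\ref{l:count}(i), we get for rational $q<t$
\begin{equation}\label{e:dcount}
\E N^n(q,t,I_m)\lesssim1+\frac m{\sqrt{t-q}},\qquad \E N^n(q,t,I_m)\to\E N(q,t,I_m).
\end{equation}
For each point of $\xi(q,t,I_m)$, choose a \emph{representative} $z$ as in the definition of that set. By
(i), for large $n$ the points $X^n_z(q)$ of the representatives are distinct and belong to
$\xi^n(q,t,I_m)$. Hence $\liminf N^n\ge N$, and $\E(N-N^n)^+\to0$ by dominated convergence. With
\eqref{e:dcount}, this gives $\E|N^n-N|\to0$. Moreover, for large $n$,
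\begin{equation}\label{e:reps}
N^n=N\quad\Longrightarrow\quad\xi^n(q,t,I_m)=\{X^n_z(q):z\text{ a representative}\}.
\end{equation}

\emph{Step 3: oscillations.} Let $J$ satisfy $\delta^2/2<2^{-J}\le\delta^2$. Define $M^n_j$ as in
Lemma~\ref{l:mod} for $j\le J$, and set $M^n_j=0$ for $j>J$. Over a time $u\ge\delta^2$, the oscillation of
a discrete path has twentieth moment $\lesssim u^{10}$, by Doob's inequality and the moments of the Poisson
law. With \eqref{e:dcount}, this shows that $M^n_j$ obeys \eqref{e:moment} uniformly in $n$. For fixed $j$,
(i) and \eqref{e:reps} give $M^n_j\to M_j$ in probability, since with probability tending to $1$ both are
maxima over the same finitely many representatives. Together these facts give
$\sum_j|M^n_j-M_j|\to0$ in probability.

Next we show that $\omega^n_R(2\delta^2)\to0$ in probability. A time interval of length $2\delta^2$ lies in
a slab $[2k\delta^2,(2k+4)\delta^2]$ with $k\in\Z$. A path that meets $\ell$ arrows or dots in this
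interval produces a chain of $\ell$ events at decreasing times in the slab, each at the site where the
previous one leaves the path. For a given slab and initial site, the expected number of such chains is
$8^\ell/\ell!$. Only $O(\delta^{-3})$ pairs of a slab and a site are relevant to $[-R,R]^2$. Taking
$\ell=\lceil\delta^{-1/2}\rceil$, we find that $\omega^n_R(2\delta^2)\le(\ell+2)\delta$ with probability
tending to $1$.

\emph{Step 4: conclusion.} Collect the paths, the counts, the sequence $(M^n_j)_j\in\ell^1$ and the
numbers $\omega^n_R(2\delta^2)$, for integer $R$, into one element of a countable product of Polish spaces.
We have shown that it converges in probability, hence in law. A second application of Skorokhod's theorem
makes the convergence almost sure. All the entries are measurable functions of the paths, so they keep
their meaning, and (i) and (ii) hold.

By (i), the barriers also confine the discrete paths for large $n$. The chaining that led to
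\eqref{e:chain}, stopped at $j=J$, leaves an interval $[u_J,t]$ of length at most $2\delta^2$. So for all
large $m$,
\[
\limsup_n\omega^n_R(2^{-m})\le\limsup_n\Bigl(\omega^n_R(2\delta_n^2)+\sum_{j\ge m}M^n_j\Bigr)
=\sum_{j\ge m}M_j ,
\]
which gives (iii).
\end{proof}

\subsection{Convergence of the heights}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
We use the coupling of Proposition~\ref{p:couple}. Almost surely, $f$ is continuous at $X_z(0)$ for every
$z\in S_0$. Therefore
\begin{equation}\label{e:Hconv}
H^n_z(q)\to H^f_z(q)\qquad\text{for all $z\in S_0$ and $0\le q\le t_z$.}
\end{equation}
Fix $T>0$ outside $\cE$, together with $R>T$ and $\eps>0$. Choose a rational $q\in(0,T)$ such that
$\omega_R(T-q)\le\eps$, and $\omega^n_{R+1}(T-q)\le\eps$ for large $n$. Choose $c_0<\dots<c_k$ outside
$A_q(T)$ such that each $(c_i,c_{i+1})$ contains exactly one point of $A_q(T)$, say $X_{z_i}(q)$ with
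$z_i\in S_T$. We take $c_0$ and $c_k$ far enough out that the points $b_i=b_{q,c_i}(T)$ satisfy $b_0<-R$
and $b_k>R$. These points are distinct by Lemma~\ref{l:cells}(iv). With $v_i=H^f_{z_i}(q)$,
\eqref{e:key} gives
\[
|h^f(T,\cdot)-v_i|\le\eps\qquad\text{on }[b_i,b_{i+1})\cap I_R .
\]

Let $b^n_i$ be the leftmost site at time $T$ whose discrete path is in $[c_i,\infty)$ at time $q$. Take
$z,w\in S_T$ with $X_z(T)<b_i<X_w(T)$, arbitrarily close together. Since $c_i\notin A_q(T)$, we have the
strict inequalities $X_z(q)<c_i<X_w(q)$. They persist for the discrete paths, so
$X^n_z(T)<b^n_i\le X^n_w(T)$ for large $n$. Hence $b^n_i\to b_i$.

It remains to rule out additional discrete cells. By \eqref{e:stable}, there is a rational $t\in(q,T)$
such that, for every $m$, the only possible points of $\xi(q,t,I_m)$ in $[c_0,c_k]$ are the $X_{z_i}(q)$.
By \eqref{e:barrier}, we can choose $m$ so that every path with $t_z\ge t$ that is in $[c_0,c_k]$ at time
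$q$ is in $I_m$ at time $t$. The same then holds for the discrete paths when $n$ is large. Include the
$z_i$ among the representatives of $\xi(q,t,I_m)$. By Proposition~\ref{p:couple}(ii) and \eqref{e:reps},
for large $n$ the only point of $\xi^n(q,t,I_m)$ in $[c_i,c_{i+1})$ is $X^n_{z_i}(q)$.

Thus every discrete path that is in $[b^n_i,b^n_{i+1})$ at time $T$ has met $X^n_{z_i}$ by time $q$. By
\eqref{e:site} and \eqref{e:Hconv}, for large $n$,
\[
|h^{\delta_n}(T,\cdot)-v_i|\le\omega^n_{R+1}(T-q)+|H^n_{z_i}(q)-v_i|\le2\eps
\qquad\text{on }[b^n_i,b^n_{i+1})\cap I_R .
\]
Lemma~\ref{l:Sk}(i) completes the proof.
\end{proof}

\begin{thebibliography}{FINR06}

\bibitem[Arr79]{Arr} R.~Arratia. \emph{Coalescing Brownian motions on the line}. Ph.D. thesis,
University of Wisconsin, Madison, 1979.

\bibitem[CH23a]{CH} G.~Cannizzaro and M.~Hairer. The Brownian Castle. \emph{Comm. Pure Appl. Math.}
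\textbf{76} (2023). Numbering refers to arXiv:2010.02766.

\bibitem[CH23b]{CHweb} G.~Cannizzaro and M.~Hairer. The Brownian Web as a random $\R$-tree.
\emph{Electron. J. Probab.} \textbf{28} (2023), no.~102, 1--47.

\bibitem[DO05]{DO} Y.~Doumerc and N.~O'Connell. Exit problems associated with finite reflection groups.
\emph{Probab. Theory Related Fields} \textbf{132} (2005).

\bibitem[EK86]{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and
Convergence}. Wiley, 1986.

\bibitem[FINR04]{FINR} L.~R.~G. Fontes, M.~Isopi, C.~M. Newman and K.~Ravishankar. The Brownian web:
characterization and convergence. \emph{Ann. Probab.} \textbf{32} (2004).

\bibitem[FINR06]{FINRb} L.~R.~G. Fontes, M.~Isopi, C.~M. Newman and K.~Ravishankar. Coarsening,
nucleation, and the marked Brownian web. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{42}
(2006).

\bibitem[NRS05]{NRS} C.~M. Newman, K.~Ravishankar and R.~Sun. Convergence of coalescing nonsimple random
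walks to the Brownian web. \emph{Electron. J. Probab.} \textbf{10} (2005), 21--60.

\bibitem[SSS17]{SSS} E.~Schertzer, R.~Sun and J.~M. Swart. The Brownian web, the Brownian net, and their
universality. In \emph{Advances in Disordered Systems, Random Processes and Some Applications}, Cambridge
University Press, 2017. arXiv:1506.00724.

\bibitem[\'Sn26]{Sn} P.~\'Sniady. Pfaffian structure of basin walls for coalescing particles.
arXiv:2602.22885, 2026.

\bibitem[SS08]{SS} R.~Sun and J.~M. Swart. The Brownian net. \emph{Ann. Probab.} \textbf{36} (2008).

\bibitem[TW98]{TW} B.~T\'oth and W.~Werner. The true self-repelling motion. \emph{Probab. Theory Related
Fields} \textbf{111} (1998).

\end{thebibliography}

\end{document}
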